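\documentclass[10pt]{article}
\usepackage{palatino,fullpage,amsmath,amsthm,amssymb,enumerate,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vs}{\boldsymbol{s}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\mA}{\boldsymbol{A}}
\newcommand{\mB}{\boldsymbol{B}}
\newcommand{\mF}{\boldsymbol{F}}
\newcommand{\mFb}{\overline{\boldsymbol{F}}}
\newcommand{\mQ}{\boldsymbol{Q}}
\newcommand{\mS}{\boldsymbol{S}}
\newcommand{\mV}{\boldsymbol{V}}
\newcommand{\mPi}{\boldsymbol{\Pi}}
\newcommand{\mLambda}{\boldsymbol{\Lambda}}
\newcommand{\mOmega}{\boldsymbol{\Omega}}
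\newcommand{\mId}{\mathbf{I}}

\begin{document}

\title{A Short Proof of the ROAST Approximation Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Rapid Orthogonal Approximate Slepian Transform (ROAST) of Zhu, Karnik, Wakin, Davenport, and Romberg appends $O(\log N\log\frac1\eps)$ vectors to the in-band DFT vectors. Their main theorem says that the resulting subspace nearly contains every leading Slepian basis vector. We give a short, self-contained proof of this theorem with its stated constants. The idea is to replace one factor of a polynomial by another and to compare the two polynomials using Parseval's identity, once on the circle and once on the DFT grid. No low-rank decomposition of the prolate matrix, displacement equation, or Zolotarev bound is needed. The guarantees for sampled sinusoids and for the randomized construction follow from the same estimate.
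\end{abstract}

\section{Introduction}

A window of $N$ samples from a signal bandlimited to $[-W,W]$ has about $2NW$ significant degrees of freedom. The discrete Fourier transform (DFT) is fast, but it spreads such a signal over many more coefficients. The discrete prolate spheroidal sequences (DPSS's) of Slepian~\cite{Slepian} avoid this leakage, but they form a dense basis that is expensive to apply.

Zhu, Karnik, Wakin, Davenport, and Romberg~\cite{ROAST} showed that a few extra vectors repair the DFT. Their orthonormal basis, the ROAST, can be applied at a cost close to that of a fast Fourier transform, and it approximates the leading DPSS vectors to any prescribed accuracy. The hard step of their analysis is imported from~\cite{FST}: the prolate matrix differs from a DFT projector by a matrix of small numerical rank.

In this paper we bypass that step. We consider vectors whose in-band DFT coefficients vanish, and we require their spectra to have a few more zeros, clustered geometrically at the band edges. A one-line computation then shows that these vectors have almost no energy in the band. Sections~\ref{sec:dpss} and~\ref{sec:roast} fix notation and state the results, and Section~\ref{sec:compare} compares the argument with earlier ones. The whole proof of the main theorem, Theorem~\ref{thm:main}, is in Sections~\ref{sec:support} and~\ref{sec:mainproof}. The rest of Section~\ref{sec:proofs} and the appendices derive the companion guarantees.

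\subsection{DPSS bases}\label{sec:dpss}

Fix $N\in\mathbb N$ and $W\in(0,\frac12)$. Let $\ve_f\in\C^N$ be the sampled sinusoid with entries $e^{j2\pi fn}$, $0\le n<N$. The discrete-time Fourier transform (DTFT) of $\vx\in\C^N$ is
\[
\widehat x(f)=\ve_f^*\vx=\sum_{n=0}^{N-1}\vx[n]z^n,\qquad z=e^{-j2\pi f}.
\]
The DTFT's are thus exactly the polynomials in $z$ of degree less than $N$. Parseval's identity takes two forms:
\begin{equation}\label{eq:parseval}
\|\vx\|_2^2=\int_{-1/2}^{1/2}|\widehat x(f)|^2\,df=\frac1N\sum_{k=0}^{N-1}|\widehat x(k/N)|^2 .
\end{equation}
The prolate matrix is the real symmetric matrix $\mB=\int_{-W}^W\ve_f\ve_f^*\,df$. By~\eqref{eq:parseval} its eigenvalues lie in $[0,1]$, and so
\begin{equation}\label{eq:energy}
\|\mB\vx\|_2^2\le\vx^*\mB\vx=\int_{-W}^W|\widehat x(f)|^2\,df .
\end{equation}
The DPSS vectors $\vs^{(0)},\dots,\vs^{(N-1)}$ are orthonormal eigenvectors of $\mB$, with eigenvalues $\lambda^{(0)}\ge\dots\ge\lambda^{(N-1)}$. We collect the first $K$ of them in the matrix $\mS_K$, and their eigenvalues in the diagonal matrix $\mLambda_K$. Logarithms are natural, and $\|\cdot\|$ is the spectral norm.

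\subsection{Guarantees for the ROAST}\label{sec:roast}

\subsubsection{Construction and the DPSS subspace}

Put
\[
m=\lfloor NW\rfloor,\qquad d=N-2m-1,\qquad C_N=\frac4{\pi^2}\log(8N)+6 .
\]
Let $\mF$ have the columns $\ve_{k/N}/\sqrt N$ with $|k|\le m$, and let $\mFb$ have the other $d$ normalized DFT vectors as its columns. The ROAST basis with $R$ extra vectors is
\begin{equation}\label{eq:Q}
\mQ=\begin{bmatrix}\mF&\mFb\mV\end{bmatrix},
\end{equation}
where $\mV$ holds the $R$ dominant left singular vectors of $\mFb^*\mB$ (all $d$ of them if $R>d$). The main theorem is the following.

\begin{thm}[DPSS vectors; {\cite[Theorem 3]{ROAST}}]\label{thm:main}
Let $\eps\in(0,\frac12)$, let $K$ satisfy $\lambda^{(K-1)}\ge\eps$, and let $R\ge C_N\log(15/\eps)$. Then
\[
\|\mS_K\mS_K^*-\mQ\mQ^*\mS_K\mS_K^*\|^2\le\eps,\qquad
\|\vs^{(\ell)}-\mQ\mQ^*\vs^{(\ell)}\|_2^2\le\eps\quad(0\le\ell<K),
\]
and the subspace angle (Definition~\ref{def:angle}) satisfies $\cos\Theta_{\mS_K,\mQ}\ge\sqrt{1-\eps}$.
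\end{thm}

In~\cite{ROAST} the angle bound is stated for the larger value $R=\lceil C_N\log(15N/\eps)\rceil$. The increase turns out to be unnecessary.

\subsubsection{Sampled sinusoids}

The same basis represents in-band sinusoids, both on average and individually.

\begin{thm}[Average error; {\cite[Theorem 4]{ROAST}}]\label{thm:avg}
If $\eps\in(0,\frac12)$ and $R\ge\max\{C_N\log\frac{15C_N}{N\eps}+1,\,0\}$, then
\begin{equation}\label{eq:avg}
\int_{-W}^W\frac{\|\ve_f-\mQ\mQ^*\ve_f\|_2^2}{\|\ve_f\|_2^2}\,df\le\eps .
\end{equation}
\end{thm}

\begin{thm}[Pure sinusoids; {\cite[Theorem 5]{ROAST}}]\label{thm:pure}
If $\eps\in(0,\frac12)$ and $R\ge C_N\log\max\{\frac{60\pi C_N}{\eps^2},\frac{15C_N}{NW\eps}\}$, then
\begin{equation}\label{eq:pure}
\max_{|f|\le W}\frac{\|\ve_f-\mQ\mQ^*\ve_f\|_2^2}{\|\ve_f\|_2^2}\le\eps .
\end{equation}
\end{thm}

The hypothesis $W\ge\frac1{4\pi N}$ made in~\cite{ROAST} is not needed.

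\subsubsection{The randomized construction}

Let $\mOmega$ be a real $N\times P$ standard Gaussian matrix. The randomized ROAST takes $\mV$ in~\eqref{eq:Q} to be an orthonormal basis for the range of $\mFb^*\mB\mOmega$.

\begin{thm}[Randomized ROAST; {\cite[Theorem 6]{ROAST}}]\label{thm:rand}
For $\eps\in(0,\frac12)$, the following bounds hold with each left-hand side replaced by its expectation:
\begin{enumerate}[(i)]
\item the three bounds of Theorem~\ref{thm:main}, if $\lambda^{(K-1)}\ge\eps$ and $P\ge2C_N\log\frac{30+15e}{\eps}+3$;
\item the bound~\eqref{eq:avg}, if $P\ge\frac43C_N\log\frac{15\sqrt{2C_N}}{\eps}+\frac73$;
\item the bound~\eqref{eq:pure}, if $P\ge\frac43C_N\log\max\big\{\frac{60\pi N\sqrt{2C_N}}{\eps^2},\frac{15\pi\sqrt{2C_N}}{W\eps}\big\}+\frac73$.
\end{enumerate}
\end{thm}

Theorems~\ref{thm:main}--\ref{thm:pure} are proved from first principles. Theorem~\ref{thm:rand} also uses, as it does in~\cite{ROAST}, a general error bound for Gaussian sketches~\cite{HMT}.

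\subsection{Comparison with earlier proofs}\label{sec:compare}

$(i)$ The proof in~\cite{ROAST} rests on~\cite[Theorem 1]{FST}. That result splits $\mB-\mF\mF^*$ into Hilbert-matrix pieces, which are compressed by an alternating direction iteration with optimal shifts, and smooth pieces, which are compressed by Taylor expansion. It gives the bound $15e^{-R/C_N}$ for the singular values of $\mFb^*\mB$. Accordingly, the proof written in~\cite{ROAST} takes $R=C_N\log(15/\eps^2)$, which is larger than the value in the statement. Our Lemma~\ref{lem:decay} raises the singular value bound to the power $\frac32$, which is just what the stated value requires.

$(ii)$ Karnik, Romberg, and Davenport~\cite{KRD} later obtained sharper bounds on the number of DPSS eigenvalues away from $0$ and $1$, and Gomez, Huber, and Mayeli~\cite{GHM} extended them to several bands. Both papers use a displacement equation and the estimates of Beckermann and Townsend~\cite{BT}, which rely on Zolotarev's elliptic-function solution of a rational extremal problem. Related estimates for Cauchy-like matrices with nodes on circular arcs appear in~\cite{BKW}. For the continuous problem, the arguments of~\cite{KDL,Azimifard} combine multiscale decompositions with Schatten quasi-norms. These works do not treat $\mFb^*\mB$, so they do not directly give Theorem~\ref{thm:main}.

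$(iii)$ Several of our ingredients are borrowed. The use of a rational function that is small on one set and large on another is the principle behind~\cite{BT}, and our exchange of factors is a polynomial counterpart of their argument. Lemma~\ref{lem:newman} is a variant of Newman's classical product estimate~\cite{Newman}. Prescribed zeros, arranged dyadically near the ends of an interval, were used to bound prolate eigenvalues by Kulikov~\cite{Kulikov}. Appendix~\ref{app:point} uses a Sobolev inequality familiar from Gallagher's proof of the large sieve~\cite{Gallagher}. Our contribution is the direct argument for Lemma~\ref{lem:decay}, together with the observation that Newman's elementary estimate is strong enough for the stated constants.

\section{Proof of main results}\label{sec:proofs}

\subsection{Supporting results}\label{sec:support}

We use the notion of angle from~\cite{ROAST}.

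\begin{definition}\label{def:angle}
Given two matrices, consider the unit vectors in the column space of smaller dimension (either one, if the dimensions agree). The cosine of the subspace angle $\Theta$ is the least norm of the orthogonal projection of such a vector onto the other column space.
\end{definition}

The first lemma provides a rational function that is small on $[1/N,N]$.

\begin{lem}[Newman-type product]\label{lem:newman}
For every integer $n\ge0$ there are $a_1,\dots,a_n>0$ such that
\[
\prod_{i=1}^n\frac{|w-a_i|}{w+a_i}\le\delta:=\exp\Big(2-\frac{1.9\,(n+1)}{\log N+3}\Big)\qquad\text{for all }w\in[1/N,N].
\]
\end{lem}

\begin{proof}
Let $T=\log N+3$. Cut $[-T,T]$ into $n+1$ cells of length $h=2T/(n+1)$ by points $t_1,\dots,t_n$, and set $a_i=e^{t_i}$. Write $w=e^t$, so that $|t|\le T-3$, and put $v_i=e^{-|t-t_i|}$. The $i$-th factor equals $\frac{1-v_i}{1+v_i}\le e^{-2v_i}$.

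Discard one cell containing $t$, and match every other cell with its endpoint nearest to $t$. This uses each $t_i$ once, and $e^{-|t-s|}\le v_i$ for $s$ in the cell matched with $t_i$. Hence
\[
h\sum_{i=1}^nv_i\ge\int_{-T}^Te^{-|t-s|}\,ds-h\ge2-2e^{-3}-h\ge1.9-h .
\]
The product is therefore at most $e^{2-3.8/h}=\delta$.
\end{proof}

Let $\sigma_0\ge\sigma_1\ge\cdots$ be the singular values of $\mFb^*\mB$, with $\sigma_\ell=0$ for $\ell\ge d$. All of them are at most $1$. The next lemma is the heart of the paper.

\begin{lem}[Singular value decay]\label{lem:decay}
For every integer $R\ge0$, we have $\sigma_R\le\big(15e^{-R/C_N}\big)^{3/2}$.
\end{lem}

\begin{proof}
We may assume $C_N\le R<d$, since otherwise the right side exceeds $1$ or the left side is $0$. Take $a_i$ and $\delta$ from Lemma~\ref{lem:newman} with $n=R-2$. Put $\theta=(m+\frac32)/N$, which is less than $\frac12$ because $d>2$. The functions
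\[
\alpha=e^{-j\pi f}\sin\pi(\theta+f),\qquad\beta=e^{-j\pi f}\sin\pi(\theta-f)
\]
are polynomials of degree one in $z=e^{-j2\pi f}$. Define
\[
p=\prod_{i=1}^{R-2}(\alpha-a_i\beta),\qquad
q=\prod_{i=1}^{R-2}(\alpha+a_i\beta),\qquad
D=\prod_{|k|\le m+1}\big(z-e^{-j2\pi k/N}\big).
\]
Note that $p\not\equiv0$, since $\beta=0\ne\alpha$ at $f=\theta$.

On the interval $J=[\frac1{2N},1-\frac1{2N}]$, the function $s\mapsto\sin\pi s$ takes values in $[1/N,1]$. If $|f|\le W$, then $\theta\pm f\in J$, so $\alpha/\beta\in[1/N,N]$. If $f=k/N$ with $m+2\le k\le N-m-2$, then $f\pm\theta\in J$, so $-\alpha/\beta\in[1/N,N]$. At all remaining DFT frequencies, $D$ vanishes. Lemma~\ref{lem:newman} thus gives
\begin{equation}\label{eq:swap}
|p|\le\delta|q|\ \text{ on }[-W,W],\qquad|qD|\le\delta|pD|\ \text{ at every }f=k/N .
\end{equation}

For any polynomial $u$ of degree less than $d-R$, define $\vx,\vy\in\C^N$ by
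\[
\widehat x=pDu,\qquad\widehat y=qDu .
\]
This is possible because both degrees are at most $(R-2)+(2m+3)+(d-R-1)=N-1$. By~\eqref{eq:energy}, \eqref{eq:swap}, and both forms of~\eqref{eq:parseval},
\begin{equation}\label{eq:chain}
\|\mB\vx\|_2^2\le\int_{-W}^W|\widehat x|^2
\le\delta^2\int_{-1/2}^{1/2}|\widehat y|^2
=\frac{\delta^2}N\sum_{k=0}^{N-1}|\widehat y(k/N)|^2
\le\frac{\delta^4}N\sum_{k=0}^{N-1}|\widehat x(k/N)|^2
=\delta^4\|\vx\|_2^2 .
\end{equation}
The factor $D$ makes $\vx$ orthogonal to the columns of $\mF$. As $u$ varies, $\vx$ therefore fills a subspace of $\Span(\mFb)$ of codimension $R$. The min-max principle for $\mB\mFb$ gives $\sigma_R\le\delta^2$.

Finally, $R\ge C_N$ implies $R-1\ge\frac R{C_N}(C_N-1)\ge0.4(\log N+3)\frac R{C_N}$. Since $e^4<55<15^{3/2}$,
\[
\delta^2=\exp\Big(4-\frac{3.8\,(R-1)}{\log N+3}\Big)\le e^{4-1.52R/C_N}\le\big(15e^{-R/C_N}\big)^{3/2}.\qedhere
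\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

\begin{proof}
We have $\mId-\mQ\mQ^*=\mFb(\mId-\mV\mV^*)\mFb^*$. By the choice of $\mV$,
\begin{equation}\label{eq:tail}
(\mId-\mQ\mQ^*)\mB\ \text{ has the singular values }\sigma_R,\sigma_{R+1},\dots
\end{equation}
Lemma~\ref{lem:decay} gives $\sigma_R\le\eps^{3/2}$. Since $\mS_K=\mB\mS_K\mLambda_K^{-1}$ and $\|\mLambda_K^{-1}\|\le1/\eps$,
\begin{equation}\label{eq:SK}
\|(\mId-\mQ\mQ^*)\mS_K\|\le\frac{\|(\mId-\mQ\mQ^*)\mB\|}{\eps}=\frac{\sigma_R}{\eps}\le\sqrt\eps .
\end{equation}
The first two claims follow at once. Moreover, $\|\mQ\mQ^*\vs\|_2^2\ge1-\eps>0$ for every unit vector $\vs\in\Span(\mS_K)$. Hence $\mQ$ has at least $K$ columns, and $\cos\Theta_{\mS_K,\mQ}\ge\sqrt{1-\eps}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:avg}}

\begin{proof}
Since $\sigma_\ell\le1$, Lemma~\ref{lem:decay} implies $\sigma_\ell\le15e^{-\ell/C_N}$. The trace of a matrix is bounded in modulus by the sum of its singular values, so~\eqref{eq:tail} yields
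\[
\int_{-W}^W\|\ve_f-\mQ\mQ^*\ve_f\|_2^2\,df=\trace\big((\mId-\mQ\mQ^*)\mB\big)
\le\sum_{\ell\ge R}15e^{-\ell/C_N}\le15C_Ne^{-(R-1)/C_N}\le N\eps .
\]
Now divide by $\|\ve_f\|_2^2=N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pure}}

The following lemma, proved in Appendix~\ref{app:point}, turns a spectral norm bound into a pointwise one.

\begin{lem}\label{lem:point}
Let $\mQ$ be any matrix with $N$ rows and orthonormal columns, and let $\eta=\|(\mId-\mQ\mQ^*)\mB\|$. Then
\[
\max_{|f|\le W}\frac{\|\ve_f-\mQ\mQ^*\ve_f\|_2^2}{N}\le\frac{\eta}{2NW}+2\pi\sqrt\eta .
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Here $\eta=\sigma_R\le15e^{-R/C_N}\le\min\{\frac{\eps^2}{4\pi C_N},\frac{NW\eps}{C_N}\}$. Since $C_N\ge6$, the bound in Lemma~\ref{lem:point} is at most $(\frac1{12}+\sqrt{\pi/6})\,\eps<\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rand}}

Now let $\mQ$ be the randomized basis, and again put $\eta=\|(\mId-\mQ\mQ^*)\mB\|$. Appendix~\ref{app:rand} deduces the following from Lemma~\ref{lem:decay}.

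\begin{lem}\label{lem:rand}
If $0<\tau\le\frac12$ and $P\ge\frac43C_N\log(15/\tau)+\frac73$, then $\E\eta\le7\tau^{3/2}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
$(i)$ Take $\tau=15(\eps/70)^{3/2}\le\eps^{3/2}/39$, which is allowed because $30+15e>70$. Then $\E\eta\le\eps^2/2$. Let $\rho=\|(\mId-\mQ\mQ^*)\mS_K\|\le1$. The first inequality of~\eqref{eq:SK} gives $\E\rho^2\le\E\rho\le\eps/2$, which proves the first two bounds. Also $\cos\Theta_{\mS_K,\mQ}\ge1-\rho^2$; this is trivial if $\mQ$ has fewer than $K$ columns, since then $\rho=1$. Hence $\E\cos\Theta_{\mS_K,\mQ}\ge1-\eps/2\ge\sqrt{1-\eps}$.

$(ii)$ Take $\tau=\eps/\sqrt{2C_N}$. The left side of~\eqref{eq:avg} equals $\frac1N\trace((\mId-\mQ\mQ^*)\mB)\le\eta$, and $\E\eta\le7\cdot12^{-3/4}\eps^{3/2}\le\eps$.

$(iii)$ Take $\tau=\min\{\frac{\eps^2}{4\pi N},\frac{W\eps}{\pi}\}/\sqrt{2C_N}\le\min\{\frac{\eps^2}{43},\frac{W\eps}{10}\}$. Then $\tau\le\frac1{172}$, so $\E\eta\le0.6\,\tau$. By Lemma~\ref{lem:point} and Jensen's inequality, the expected maximum is at most $(0.03+2\pi\sqrt{0.6/43})\,\eps<\eps$.
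\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:point}}\label{app:point}

\begin{proof}
Fix $f_0\in[-W,W]$. We may assume that $(\mId-\mQ\mQ^*)\ve_{f_0}\ne\boldsymbol0$; let $\vx$ be this vector normalized to unit length. Put $g(f)=e^{j\pi(N-1)f}\widehat x(f)$, so that $|g(f_0)|=\|\ve_{f_0}-\mQ\mQ^*\ve_{f_0}\|_2$. By~\eqref{eq:energy} and~\eqref{eq:parseval},
\[
\int_{-W}^W|g|^2=\vx^*(\mId-\mQ\mQ^*)\mB\vx\le\eta,\qquad
\int_{-W}^W|g'|^2\le4\pi^2\sum_{n=0}^{N-1}\Big(n-\frac{N-1}2\Big)^2|\vx[n]|^2\le\pi^2N^2 .
\]
On an interval, a function is at most its mean plus its total variation. Applying this to $|g|^2$ and using the Cauchy--Schwarz inequality,
\[
|g(f_0)|^2\le\frac1{2W}\int_{-W}^W|g|^2+2\int_{-W}^W|g||g'|\le\frac{\eta}{2W}+2\pi N\sqrt\eta .\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:rand}}\label{app:rand}

\begin{proof}
We use~\cite[Theorem 10.6]{HMT}, which says the following. Let $\mA$ be a real $N\times N$ matrix with singular values $\sigma_0\ge\sigma_1\ge\cdots$, let $P=k+r\le N$ with integers $k,r\ge2$, and let $\mPi$ be the orthogonal projector onto the range of $\mA\mOmega$. Then
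\[
\E\|(\mId-\mPi)\mA\|\le\Big(1+\sqrt{\frac k{r-1}}\Big)\sigma_k+\frac{e\sqrt P}{r}\Big(\sum_{\ell\ge k}\sigma_\ell^2\Big)^{1/2}.
\]
Take $\mA=(\mId-\mF\mF^*)\mB=\mFb\,\mFb^*\mB$. This matrix is real, because the frequencies in $\mF$ are symmetric about $0$. Its singular values are those of $\mFb^*\mB$, and $\eta=\|(\mId-\mPi)\mA\|$.

If $P>N$, then $\eta=0$ almost surely. Otherwise let $k=\lceil C_N\log(15/\tau)\rceil\ge3C_N$ and $r=P-k$. The hypothesis on $P$ gives $r-1\ge k/3$. Hence $P\le4r$ and $r\ge C_N$, so $\sqrt P/r\le2/\sqrt{C_N}$. By Lemma~\ref{lem:decay},
\[
\sigma_k\le\tau^{3/2},\qquad
\sum_{\ell\ge k}\sigma_\ell^2\le\tau^3\sum_{i\ge0}e^{-3i/C_N}\le\Big(1+\frac{C_N}3\Big)\tau^3\le\frac{C_N}2\tau^3 .
\]
Therefore $\E\eta\le(1+\sqrt3+e\sqrt2)\,\tau^{3/2}\le7\tau^{3/2}$.
\end{proof}

\end{document}
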